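\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}
\newenvironment{items}{\begin{enumerate}\renewcommand{\labelenumi}{\rm(\roman{enumi})}}{\end{enumerate}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Tensor}{\hat{\otimes}}
\newcommand{\AM}{\operatorname{AM}}

\begin{document}
\title{Amenability and Haar measure \\ for convolution measure algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a separable convolution measure algebra is amenable if and only if it has a finite chain of $L$-ideals whose successive quotients are matrix algebras over the group algebras of amenable, locally compact groups. If its amenability constant is less than $2$, it is itself such a group algebra.
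\end{abstract}

\section*{Introduction}

B.\ E.\ Johnson's theorem that $L^1(G)$ is amenable precisely when the locally compact group $G$ is amenable (\cite{Joh1}) raises the question of which other algebras of measures are amenable under convolution. For the algebras $\ell^1(S)$ of discrete semigroups, a long line of work (see \cite{DP}, \cite{Gro}, \cite{Ess}) ended with a complete answer by H.\ G.\ Dales, A.\ T.-M.\ Lau, and D.\ Strauss (\cite[Chapter 10]{DLS}). For the measure algebra $M(G)$, H.\ G.\ Dales, F.\ Ghahramani, and A.\ Ya.\ Helemski\u{\i} showed that amenability forces $G$ to be discrete (\cite{DGH}); for earlier work, also on semigroups, see \cite{LL}. V.\ Runde proved that $M(G)$ has the weaker property of Connes-amenability exactly when $G$ is amenable (\cite{Run}), in which case it inherits that property from its $w^\ast$-dense subalgebra $L^1(G)$. In all these results, whatever amenability is present comes from group algebras. In all of them, however, a Haar measure or a counting measure is available from the start.

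The common framework for these algebras is that of J.\ L.\ Taylor's convolution measure algebras (\cite{Tay1}, \cite{Tay2}). In the separable case, these are the algebras $L^1(\Omega,\mu)$, where $\Omega$ carries a measurable, associative multiplication and $\mu \ast \mu \ll \mu$. No topology, identity, inverse, or cancellation law is given. Most importantly, $\mu$ need not be quasi-invariant: almost all of its translates may be singular to it, as happens for the algebra generated by a Gaussian measure on an infinite-dimensional Hilbert space. For commutative, semisimple algebras, Taylor's critical point theorem (\cite{Tay3}) locates group algebras inside such an algebra, and M.\ A.\ Rieffel characterized the commutative group algebras abstractly (\cite{Rie}). Both results rest on a rich supply of characters, which is not available in general.

In this paper, we determine all amenable, separable convolution measure algebras. They are precisely those that are built, by finitely many extensions, from algebras $M_n(L^1(G))$ with $G$ locally compact and amenable (Theorem \ref{main}). If the amenability constant is less than $2$, the algebra is $L^1(G)$ (Corollary \ref{gap}). Thus Johnson's theorem has a strong converse: amenability of the algebra produces the group, its locally compact topology, and its Haar measure. As applications, we describe the amenable, separable $L$-subalgebras of $M(G)$ for every Polish group $G$, and we show that no uncountable Borel semigroup has an amenable measure algebra. The latter extends the theorem of \cite{DGH} from second countable, locally compact groups to all such semigroups.

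The main step is the proof that translates are absolutely continuous (Sections \ref{split} and \ref{ac}). It uses information functions of the kind familiar from the entropy theory of random walks (\cite{KV}). The surrounding steps have classical models. Section \ref{finite} extends the finiteness results of \cite{DP}, local compactness is obtained as in the Mackey--Weil theorem (\cite{Mac}), and our treatment of sandwich matrices follows \cite{Ess} and \cite{DLS}.

\section{Convolution measure algebras}

We begin by fixing terminology. For the basic theory of amenable Banach algebras, we refer to \cite{LoA}.

\begin{definition}
A \emph{measured semigroup} is a standard Borel probability space $(\Omega,\mu)$ with a Borel map $\Omega \times \Omega \to \Omega$, $(x,y) \mapsto xy$, such that:
\begin{items}
\item the inverse image of every $\mu$-null set is $\mu \otimes \mu$-null;
\item $(xy)z = x(yz)$ for almost all $(x,y,z)$.
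\end{items}
\end{definition}

For measures $a$ and $b$ on $\Omega$, let $a \ast b$ be the image of $a \otimes b$ under multiplication. We identify $L^1(\Omega)$ with the measures that are absolutely continuous with respect to $\mu$. It is then a Banach algebra, and multiplication induces the diagonal operator
\[
  \Delta \colon L^1(\Omega) \Tensor L^1(\Omega) = L^1(\Omega \times \Omega) \to L^1(\Omega).
\]
Only the class of $\mu$ matters. An \emph{isomorphism} of measured semigroups is an isomorphism of measure classes that is multiplicative almost everywhere.

\begin{remark}
The algebras $L^1(\Omega)$ are exactly the separable convolution measure algebras of \cite{Tay2}, or the separable preduals of commutative Hopf--von Neumann algebras. Indeed, a normal, unital $^\ast$-homomorphism $L^\infty(\Omega) \to L^\infty(\Omega \times \Omega)$ is induced by a point map.
\end{remark}

\begin{examples}
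\begin{enumerate}
\item A second countable, locally compact group, with the class of Haar measure, is a measured semigroup.
\item Let $S$ be a \emph{Borel semigroup}, i.e.\ a standard Borel space with an associative Borel multiplication, and let $M(S)$ be its algebra of complex Borel measures. An \emph{$L$-subalgebra} of $M(S)$ is a closed subalgebra that is also closed under absolute continuity. Every non-zero, separable one has the form $L^1(S,\mu)$ for a measured semigroup $(S,\mu)$.
\end{enumerate}
\end{examples}

Subsets of $\Omega$ are Borel and are identified modulo null sets. Distinct letters in an identity stand for independent variables, and the identity is meant to hold almost everywhere. For $X, Y \subset \Omega$, let $XY$ be the smallest set containing $xy$ for almost all $(x,y) \in X \times Y$. This product of sets is associative, and $\Delta$ maps $L^1(X \times Y)$ onto $L^1(XY)$. A set $I$ is a \emph{left ideal} if $\Omega I \subset I$. Right ideals and (two-sided) ideals are defined in the same way. The spaces $L^1(I)$, with $I$ an ideal, are the \emph{$L$-ideals} of $L^1(\Omega)$.

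\begin{definition}
A measured semigroup $\Omega$ is called:
\begin{items}
\item \emph{ergodic} if $\emptyset$ and $\Omega$ are its only left ideals and its only right ideals;
\item \emph{conservative} if every real $t \in L^\infty(\Omega \times \Omega)$ with $t(xy,z) \leq t(x,yz)$ satisfies $t(xy,z) = t(x,yz)$.
\end{items}
\end{definition}

Let $\Omega$ be ergodic. Then $\Omega\Omega = \Omega$, so that $\mu \ast \mu$ is equivalent to $\mu$. Moreover, a real function $\theta$ is constant as soon as $\theta(xy) \leq \theta(y)$ or $\theta(xy) \leq \theta(x)$, since its sublevel sets are then one-sided ideals. The same holds for the reverse inequalities.

A Banach algebra $\A$ is amenable if and only if it has an approximate diagonal (\cite{Joh2}), i.e.\ a bounded net $(m_\alpha)_\alpha$ in $\A \Tensor \A$ with $a \cdot m_\alpha - m_\alpha \cdot a \to 0$ and $(\Delta m_\alpha) a \to a$ for all $a \in \A$. The infimum of the bounds of such nets is the \emph{amenability constant} $\AM(\A)$. It is infinite if $\A$ is not amenable.

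\section{The finite semigroup of an amenable convolution measure algebra} \label{finite}

In this section and the next, $\Omega$ is a measured semigroup for which $\A := L^1(\Omega)$ is amenable.

\begin{lemma} \label{chain}
Let $\emptyset = I_0 \subsetneq I_1 \subsetneq \cdots \subsetneq I_n = \Omega$ be left ideals. Then $n \leq \AM(\A)$. The same is true for right ideals.
\end{lemma}

\begin{proof}
Let $(m_\alpha)_\alpha$ be an approximate diagonal, let $P_j$ be restriction of measures to $I_j$, and put
\[
  u_{j,\alpha} := \Delta (\mathrm{id} \otimes P_j) m_\alpha \in L^1(I_j).
\]
For $a \in L^1(I_j)$, we have $m_\alpha \cdot a \in \A \Tensor L^1(I_j)$. Applying $\Delta(\mathrm{id} \otimes P_j)$ to $a \cdot m_\alpha - m_\alpha \cdot a$, we obtain $a \ast u_{j,\alpha} \to a$.

Now let $a$ be a probability measure in $L^1(I_j \setminus I_{j-1})$. Since $a \ast u_{j-1,\alpha}$ is carried by $I_{j-1}$, it follows that $\liminf_\alpha \| u_{j,\alpha} - u_{j-1,\alpha} \| \geq 1$. On the other hand,
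\[
  \sum_{j=1}^n \| u_{j,\alpha} - u_{j-1,\alpha} \| \leq \sum_{j=1}^n \| (\mathrm{id} \otimes (P_j - P_{j-1})) m_\alpha \| = \| m_\alpha \|.
\]
This proves the claim for left ideals. The other case is symmetric.
\end{proof}

\begin{proposition} \label{grading}
There are a finite semigroup $\Sigma$ and a partition $(\Omega_s)_{s \in \Sigma}$ of $\Omega$ into non-null sets such that:
\begin{items}
\item $\Omega_s \Omega_t \subset \Omega_{st}$ for all $s,t \in \Sigma$;
\item every left or right ideal of $\Omega$ is a union of sets $\Omega_s$.
\end{items}
\end{proposition}

\begin{proof}
Choose a maximal chain $(I_j)_j$ of left ideals, and call the sets $I_j \setminus I_{j-1}$ left cells. If $I$ is a left ideal, then so is $I_{j-1} \cup (I \cap I_j)$. By maximality, $I$ is therefore a union of left cells.

For each $j$ and almost every $y$, the set $\{ x : xy \in I_j \}$ is a left ideal, by Fubini's theorem, and hence a union of left cells. Thus there is a self-map $\lambda_y$ of the finite set of left cells, depending measurably on $y$, such that $L(xy) = \lambda_y(L(x))$. Here, $L(x)$ denotes the left cell of $x$. Associativity gives $\lambda_{yz} = \lambda_z \circ \lambda_y$. In the same way, we obtain right cells $R(y)$ and maps $\rho_x$ with $R(xy) = \rho_x(R(y))$ and $\rho_{xy} = \rho_x \circ \rho_y$.

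The function $\tau(x) := (L(x), R(x), \lambda_x, \rho_x)$ takes finitely many values, and $\tau(xy)$ is a function of $\tau(x)$ and $\tau(y)$. Let $\Sigma$ be the set of values attained on non-null sets, with the induced multiplication, and let $\Omega_s := \tau^{-1}(s)$.
\end{proof}

For $T \subset \Sigma$, we write $\Omega_T := \bigcup_{s \in T} \Omega_s$. We use Green's relations $\mathcal L$, $\mathcal R$, $\mathcal H$, and $\mathcal J$ on $\Sigma$, and their standard properties (\cite[Chapters 2 and 3]{How}).

\begin{lemma} \label{green}
Let $e \in \Sigma$ be idempotent, let $t \mathrel{\mathcal R} e$, let $u \in \Sigma e$, and let $X \subset \Omega_t$ be non-null. Then $\Omega_u X = \Omega_{ut}$. The statement with left and right interchanged also holds.
\end{lemma}

\begin{proof}
We have $et = t$, and $tt' = e$ for some $t' \in \Sigma$. The left ideal $\Omega \Omega_e X$ contains the non-null subset $\Omega_u \Omega_e X$ of $\Omega_{ut}$, and hence contains $\Omega_{ut}$. So $\Omega_{ut}$ is the union of the sets $\Omega_v \Omega_e X$ with $vt = ut$. For such $v$, we have $ve = vtt' = utt' = u$, and thus $\Omega_v \Omega_e X \subset \Omega_u X$.
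\end{proof}

Let $\Gamma$ be the $\mathcal H$-class of an idempotent $e$, i.e.\ the group of units of $e \Sigma e$. By Lemma \ref{green}, $\Omega_\Gamma$ is an ergodic measured semigroup.

\section{Positive splittings and conservativity} \label{split}

We keep $e$ and $\Gamma$ as above, and put $\B := L^1(\Omega_\Gamma)$. Our aim is to show that $\Omega_\Gamma$ is conservative. To this end, we convert a virtual diagonal of $\A$ into a positive map.

Let $Y$ be the union of the sets $\Omega_u \times \Omega_v$ with $u \in e\Sigma$, $v \in \Sigma e$, and $uv \in \Gamma$. Then $E := L^1(Y)$ is a $\B$-bimodule, and $\Delta \colon E \to \B$ is a bimodule homomorphism. The bidual $E^{\ast\ast}$ is again an abstract $L^1$-space. For positive $a \in \B$ and $N \in E^{\ast\ast}$, the elements $a \cdot N$ and $N \cdot a$ are positive and have norm $\| a \| \| N \|$.

\begin{proposition} \label{positive}
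There is a positive $\B$-bimodule homomorphism $\sigma \colon \B \to E^{\ast\ast}$ with $\Delta^{\ast\ast} \sigma(b) = b$ for all $b \in \B$.
\end{proposition}

\begin{proof}
We first find such a map without positivity. Let ${\rm M}$ be a $w^\ast$-cluster point of an approximate diagonal in $(\A \Tensor \A)^{\ast\ast}$. Then $b \mapsto b \cdot {\rm M} = {\rm M} \cdot b$ is a bimodule homomorphism and a right inverse of $\Delta^{\ast\ast}$. Triple products span a dense subspace of $\B$, so this map sends $\B$ into $L^1(\Omega_{e\Sigma} \times \Omega_{\Sigma e})^{\ast\ast}$. On this space, restriction to $Y$ commutes with the actions of $\B$, because multiplication by an element of $\Gamma$ preserves both $\Gamma$ and $e \Sigma e \setminus \Gamma$. Restricting to $Y$ and taking the real part, we obtain a real bimodule homomorphism $s \colon \B \to E^{\ast\ast}$ with $\Delta^{\ast\ast} s(b) = b$.

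We shall use the following observation twice.

$(\ast)$ \emph{Let $\kappa \colon \B \to E^{\ast\ast}$ be a positive operator. Suppose that $\kappa(a \ast b) \leq a \cdot \kappa(b)$ for all $a,b \geq 0$, or that the reverse inequality holds for all $a,b \geq 0$. Then equality holds, and $\| \kappa(b) \| / \| b \|$ is constant for $b > 0$. The same is true for the right action.}

Indeed, there is $\theta \in L^\infty(\Omega_\Gamma)$ with $\| \kappa(b) \| = \int \theta \, db$ for $b \geq 0$. The hypothesis gives $\theta(xy) \leq \theta(y)$ or the reverse inequality, so $\theta$ is constant. Two comparable positive elements of the same norm are equal, which proves $(\ast)$.

For a positive operator $\kappa$, let $\hat\kappa \colon \B \Tensor \B \to E^{\ast\ast}$ be given by $\hat\kappa(a \otimes b) := a \cdot \kappa(b)$. Sums of positive elementary tensors are dense in the positive cone of $\B \Tensor \B$, so $\hat\kappa$ is positive.

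Let $\sigma_0$ be the modulus of $s$, i.e.
\[
  \sigma_0(b) := \sup \Big\{ \sum_i | s(b_i) | : b = \sum_i b_i, \ b_i \geq 0 \Big\} \qquad (b \geq 0).
\]
It exists because $s$ is a bounded operator between abstract $L^1$-spaces. For $n \geq 0$ in $\B \Tensor \B$, we have $| s(\Delta n) | \leq \hat\sigma_0(n)$, as this is true for positive elementary tensors. Every decomposition of $a \ast b$ into positive summands is the image under $\Delta$ of such a decomposition of $a \otimes b$. Hence $\sigma_0(a \ast b) \leq a \cdot \sigma_0(b)$, and the same argument works on the right. By $(\ast)$, $\sigma_0$ is a bimodule homomorphism. Also, $\Delta^{\ast\ast} \sigma_0(b) \geq b$ for $b \geq 0$.

It remains to remove the excess. For $P \subset \Omega_\Gamma$, let $Q_P$ be the second adjoint of restriction to $\{ (p,q) \in Y : pq \in P \}$. For a finite partition $\mathcal P$ of $\Omega_\Gamma$, put
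\[
  \sigma_{\mathcal P}(b) := \sum_{P \in \mathcal P} Q_P \sigma_0(1_P b).
\]
These positive operators decrease under refinement. They therefore converge, pointwise in norm, to a positive operator $\sigma_1 \leq \sigma_0$, and $\Delta^{\ast\ast} \sigma_1(b) \geq b$ for $b \geq 0$. Write $\| \sigma_1(b) \| = \int \theta \, db$ for $b \geq 0$. Using partitions that refine $\{ P, \Omega_\Gamma \setminus P \}$, we see that
\[
  \langle 1_P, \Delta^{\ast\ast} \sigma_1(b) \rangle = \| \sigma_1(1_P b) \| = \int_P \theta \, db.
\]
Thus $\Delta^{\ast\ast} \sigma_1(b) = \theta b$, and $\theta \geq 1$. For $n \geq 0$, it follows that
\[
  \hat\sigma_1(n) \leq \sigma_0(\Delta n) \qquad \text{and} \qquad \Delta^{\ast\ast} \hat\sigma_1(n) = \Delta((1 \otimes \theta) n).
\]
Let $a,b \geq 0$, and let $n_P$ be the restriction of $a \otimes b$ to $\{ (x,y) : xy \in P \}$. Then $\Delta^{\ast\ast} \hat\sigma_1(n_P)$ is carried by $P$, so that $\hat\sigma_1(n_P) = Q_P \hat\sigma_1(n_P)$. Consequently,
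\[
  a \cdot \sigma_1(b) = \sum_{P \in \mathcal P} Q_P \hat\sigma_1(n_P) \leq \sum_{P \in \mathcal P} Q_P \sigma_0(1_P (a \ast b)) = \sigma_{\mathcal P}(a \ast b)
\]
for every $\mathcal P$. Hence $a \cdot \sigma_1(b) \leq \sigma_1(a \ast b)$, and likewise on the right. By $(\ast)$, $\sigma_1$ is a bimodule homomorphism and $\theta$ is constant. Put $\sigma := \sigma_1 / \theta$.
\end{proof}

\begin{corollary} \label{conservative}
The measured semigroup $\Omega_\Gamma$ is conservative.
\end{corollary}

\begin{proof}
Let $t \in L^\infty(\Omega_\Gamma \times \Omega_\Gamma)$ be real with $t(xy,z) \leq t(x,yz)$. Disintegrate the measure on $\Omega_{\Sigma e} \times \Omega_\Gamma$ over the map $(q,y) \mapsto qy$. For $(p,w) \in Y$, let $\tilde t(p,w)$ be the essential supremum of $t(pq,y)$ over the fibre $qy = w$. If $w \notin \Omega_{\Sigma e} \Omega_\Gamma$, put $\tilde t(p,w) := -\| t \|_\infty$. For $x,y \in \Omega_\Gamma$ and $(p,q) \in Y$, we then have
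\[
  \tilde t(p,qy) \geq t(pq,y) \qquad \text{and} \qquad \tilde t(xp,q) \leq t(x,pq).
\]
The first inequality holds by definition. The second follows by taking fibrewise essential suprema in $t((xp)q,y) \leq t(x,p(qy))$.

For positive $a,b \in \B$, these inequalities and Proposition \ref{positive} give
\[
  \langle t, a \otimes b \rangle \leq \langle \tilde t, \sigma(a) \cdot b \rangle = \langle \tilde t, \sigma(a \ast b) \rangle = \langle \tilde t, a \cdot \sigma(b) \rangle \leq \langle t, a \otimes b \rangle.
\]
So $\langle t, a \otimes b \rangle$ depends only on $a \ast b$, and therefore $t(xy,z) = t(x,yz)$.
\end{proof}

\section{Absolute continuity of translates} \label{ac}

In this section, $\Omega$ is any ergodic, conservative measured semigroup. Replacing $\mu$ by a multiple of $\sum_{k \geq 1} k^{-2} \mu^{\ast k}$, we may suppose that
\[
  \mu \ast \mu \leq K \mu
\]
for some $K \geq 1$. We write $\mu_y := \mu \ast \delta_y$, and $\mu^k$ for product measure on $\Omega^k$.

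A \emph{partition} is a finite Borel partition $F$ of $\Omega$. It has $|F|$ cells, and $F(w)$ is the cell containing $w$. The inverse images of $F$ under $w \mapsto uw$ and $w \mapsto wv$ are denoted by ${}^u F$ and $F^v$. Define
\[
  \iota_F(x,z,y) := \log \frac{\mu_{zy}(F(xzy))}{\mu_y(F(xzy))},
\]
which is finite almost everywhere. Informally, $\iota_F$ measures how much the cell of $xzy$ reveals about $z$ when $y$ is known and $x$ is not.

\begin{lemma} \label{info}
Let $F$ be a partition. Then:
\begin{items}
\item $\iota_F(x,zz',y) = \iota_F(x,z,z'y) + \iota_F(xz,z',y)$;
\item $\int \exp(\iota_F - \iota_{F'}) \, d\mu^3 \leq 1$ if $F'$ refines $F$; in particular, $\int \exp(-\iota_F) \, d\mu^3 \leq 1$;
\item $\int \exp(\iota_F) \, d\mu^3 \leq K |F|$;
\item $\iota_{F^v}(x,z,y) = \iota_F(x,z,yv)$, and
\[
  \int \exp\big( \iota_F(ux,z,y) - \iota_{{}^u F}(x,z,y) \big) \, d\mu^4(u,x,z,y) \leq K.
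\]
\end{items}
\end{lemma}

\begin{proof}
Assertion (i) and the first part of (iv) follow from associativity. For almost every $y$, we have
\begin{equation} \label{dom}
  \int \mu_{zy} \, d\mu(z) = (\mu \ast \mu) \ast \delta_y \leq K \mu_y.
\end{equation}
Cells $C$ of $F$ with $\mu_y(C) = 0$ may thus be omitted from the sums below.

For (ii), the integral with respect to $x$ is at most
\[
  \sum_{C \in F} \ \sum_{C' \in F', \, C' \subset C} \frac{\mu_{zy}(C) \mu_y(C')}{\mu_y(C)} \leq 1.
\]
The special case follows by comparing $F$ with the trivial partition. For (iii), use $\exp \iota_F(x,z,y) \leq 1/\mu_y(F(xzy))$ and (\ref{dom}).

For the second part of (iv), the integrand equals
\[
  \frac{\mu_{zy}(C)}{\mu_y(C)} \cdot \frac{(\delta_u \ast \mu_y)(C)}{(\delta_u \ast \mu_{zy})(C)}, \qquad \text{where } C = F(uxzy).
\]
Its integral with respect to $x$ is at most $\sum_C \mu_{zy}(C) (\delta_u \ast \mu_y)(C) / \mu_y(C)$. Now integrate with respect to $z$ and apply (\ref{dom}).
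\end{proof}

Fix a free ultrafilter on $\mathbb N$. In the next two lemmas, all limits in $n$ are taken along it. A sequence of subsets of $\Omega^k$ is \emph{negligible} if its measures tend to $0$. Substituting a product of new variables for a variable increases the measure of a set at most by a power of $K$. Such substitutions therefore preserve negligibility. They also commute with $w^\ast$-limits and with suprema in $L^\infty$.

Fix positive numbers $c_n \to \infty$. For a sequence $\F = (F_n)_n$ of partitions, put
\[
  E_n(\F) := \{ \iota_{F_n} \geq c_n \} \subset \Omega^3.
\]
Conservativity implies that $\iota_{F_n}$ avoids every prescribed order of magnitude:

\begin{lemma} \label{scale}
For every sequence $\F$ of partitions, the following hold:
\begin{items}
\item the sets $\{ \epsilon c_n \leq \iota_{F_n} \leq M c_n \}$ are negligible whenever $0 < \epsilon < M$;
\item up to negligible subsets of $\Omega^4$, the three conditions
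\[
  (x,zz',y) \in E_n(\F), \qquad (x,z,z'y) \in E_n(\F), \qquad (xz,z',y) \in E_n(\F)
\]
are equivalent.
\end{items}
\end{lemma}

\begin{proof}
Put $\alpha_n := \iota_{F_n}(x,z,z'y)/c_n$, $\beta_n := \iota_{F_n}(xz,z',y)/c_n$, and
\[
  \gamma_n := \alpha_n + \beta_n = \iota_{F_n}(x,zz',y)/c_n.
\]
By Lemma \ref{info}(ii), the negative parts of $\alpha_n$ and $\beta_n$ tend to $0$ in measure. Let $g := \arctan$. Then the negative parts of $g(\gamma_n) - g(\alpha_n)$ and $g(\gamma_n) - g(\beta_n)$ tend to $0$ in $L^1$. The $w^\ast$-limit $t$ of $g(\iota_{F_n}/c_n)$ in $L^\infty(\Omega^3)$ thus satisfies
\[
  t(x,zz',y) \geq t(x,z,z'y) \qquad \text{and} \qquad t(x,zz',y) \geq t(xz,z',y).
\]
Apply conservativity to $-t(x,\cdot,\cdot)$ and to $t(\cdot,\cdot,y)$, for almost every $x$ and $y$. It shows that both inequalities are equalities. Hence $g(\gamma_n) - g(\alpha_n)$ and $g(\gamma_n) - g(\beta_n)$ have integrals tending to $0$, and so they tend to $0$ in $L^1$.

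Where $\epsilon \leq \gamma_n \leq M$, one of $\alpha_n$ and $\beta_n$ is at most $\gamma_n/2$. One of the two differences is then at least $\min_{\epsilon \leq r \leq M} (g(r) - g(r/2)) > 0$. So the sets $\{ \epsilon \leq \gamma_n \leq M \}$ are negligible. Since $\mu \ast \mu$ is equivalent to $\mu$, this proves (i). Finally, $\gamma_n \notin [\frac12,2]$ outside negligible sets, so the same convergence gives (ii).
\end{proof}

Next, ergodicity allows us to raise the measure of $E_n(\F)$ at a bounded cost.

\begin{lemma} \label{amplify}
Suppose that $\lim_n \mu^3(E_n(\F)) > 0$. Let $\mathcal S$ be the set of all sequences $\F'$ of partitions for which there is $k$ with $\log |F'_n| \leq k \log |F_n|$ for all $n$. Then
\[
  \sup_{\F' \in \mathcal S} \lim_n \mu^3(E_n(\F')) = 1.
\]
\end{lemma}

\begin{proof}
Suppose that $F''_n$ refines partitions $G_{n,1}, \ldots, G_{n,l}$, with $l$ independent of $n$. By Lemma \ref{info}(ii), Markov's inequality, and Lemma \ref{scale}(i),
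\begin{equation} \label{join}
  \bigcup_{j=1}^l \{ \iota_{G_{n,j}} \geq c_n/2 \} \subset E_n(\F'')
\end{equation}
up to negligible sets. For $\F' \in \mathcal S$, let $f_{\F'}$ be the $w^\ast$-limit of the indicator functions of $E_n(\F')$. By (\ref{join}), these functions form an upward directed family. Let $f$ be its supremum, and put $c := \int f \, d\mu^3$. Then $c > 0$, and $c$ is the supremum in the statement.

We claim that, for $\F' \in \mathcal S$ and $\epsilon > 0$, there is $\F'' \in \mathcal S$ such that each of the implications
\begin{equation} \label{transl}
\begin{aligned}
  (ux,z,y) \in E_n(\F') &\ \Longrightarrow\ (x,z,y) \in E_n(\F''), \\
  (x,z,yv) \in E_n(\F') &\ \Longrightarrow\ (x,z,y) \in E_n(\F'')
\end{aligned}
\end{equation}
fails only on subsets of $\Omega^4$ whose measures have limit at most $\epsilon$.

Put $N_n(u) := \{ \iota_{{}^u F'_n} \geq c_n/2 \}$. By Lemma \ref{info}(iv), $(ux,z,y) \in E_n(\F')$ implies $(x,z,y) \in N_n(u)$ outside negligible sets. For $\omega \in \Omega^3$, let $p_n(\omega) := \mu \{ u : \omega \in N_n(u) \}$. Take $l > 1/\epsilon$, and choose $u_1, \ldots, u_l$ independently with law $\mu$. The expected measure of
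\[
  \Big\{ (u,\omega) : \omega \in N_n(u) \setminus \bigcup_{j=1}^l N_n(u_j) \Big\}
\]
is $\int p_n (1 - p_n)^l \, d\mu^3 \leq 1/l$. For each $n$, fix $u_1, \ldots, u_l$ for which this measure is at most $1/l$. Choose $v_1, \ldots, v_l$ in the same way for the partitions $(F'_n)^v$. Let $F''_n$ be the common refinement of the $2l$ partitions ${}^{u_j} F'_n$ and $(F'_n)^{v_j}$. Then $\F'' \in \mathcal S$, and the claim follows from (\ref{join}).

Passing to limits and suprema in (\ref{transl}), we obtain $f(ux,z,y) \leq f(x,z,y)$ and $f(x,z,yv) \leq f(x,z,y)$. By ergodicity, $f$ is a function of $z$ alone. Lemma \ref{scale}(ii) now gives $f(z) = f(zz') = f(z')$, so $f$ is the constant $c$.

Finally, take six variables, and put $\omega := (x_1, z_1 y_1 x_2 z_2, y_2)$. By Lemma \ref{scale}(ii), outside negligible sets, $\omega \in E_n(\F')$ implies both
\[
  (x_1, z_1, y_1 (x_2 z_2 y_2)) \in E_n(\F') \quad \text{and} \quad ((x_1 z_1 y_1) x_2, z_2, y_2) \in E_n(\F').
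\]
The law of a product of three variables is at most $K^2 \mu$. So by (\ref{transl}), outside sets whose measures have limit at most $2K^2 \epsilon$, both $(x_1,z_1,y_1)$ and $(x_2,z_2,y_2)$ then lie in $E_n(\F'')$. These two events are independent. Hence
\[
  \int f_{\F'}(\omega) \, d\mu^6 \leq c^2 + 2K^2 \epsilon.
\]
Letting $\epsilon \to 0$ and taking the supremum over $\F'$ yields $c \leq c^2$. Thus $c = 1$.
\end{proof}

Call $\Omega$ \emph{right cancellative} if there is a Borel map $\psi$ with $\psi(xy,y) = x$ almost everywhere.

\begin{theorem} \label{acthm}
Let $\Omega$ be ergodic, conservative, and right cancellative. Then $\mu \ast \delta_z \ll \mu$ for almost every $z$.
\end{theorem}

\begin{proof}
For almost every $z$, the largest set $I$ with $\mu|_I \ast \delta_z \ll \mu$ is a left ideal. Hence either $\mu_z \ll \mu$ or $\mu_z \perp \mu$. Let $Z := \{ z : \mu_z \ll \mu \}$. For almost every $y$ such that $X := \{ z : zy \in Z \}$ is non-null, we have
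\[
  (\mu \ast \mu|_X) \ast \delta_y = \int_X \mu_{zy} \, d\mu(z) \ll \mu,
\]
and therefore $y \in Z$. So $\Omega \setminus Z$ is a left ideal, and it suffices to show that $Z$ is not null.

Assume that $Z$ is null. For almost every $(z,y)$, the map $\psi(\cdot,y)$ carries $\mu_y$ to $\mu$ and $\mu_{zy}$ to $\mu_z$. It follows that $\mu_{zy} \perp \mu_y$. By the martingale convergence theorem, $\iota_F \to \infty$ almost everywhere as $F$ runs through an increasing sequence of partitions generating the Borel sets. Consequently, the medians
\[
  m(F) := \max \big\{ c : \mu^3 \{ \iota_F \geq c \} \geq \tfrac12 \big\}
\]
are unbounded. By Lemma \ref{info}(iii), $m(F) \leq \log(2K|F|)$. For $n > 2 \log(2K)$, the number
\[
  r_n := \sup \Big\{ \frac{m(F)}{\log |F|} : m(F) \geq n \Big\}
\]
thus lies in $(0,2]$. For these $n$, choose $F_n$ with $c_n := m(F_n) \geq n$ and $c_n / \log |F_n| \geq r_n/2$.

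By Lemma \ref{amplify}, there are $k \geq 1$ and partitions $F'_n$ such that $\log |F'_n| \leq k \log |F_n|$ and $\lim_n \mu^3 \{ \iota_{F'_n} \geq c_n \} > \frac12$. By Lemma \ref{scale}(i), the limit does not change if $c_n$ is replaced by $3kc_n$. For some $n$, we therefore have $m(F'_n) \geq 3kc_n \geq n$, and
\[
  \frac{m(F'_n)}{\log |F'_n|} \geq \frac{3 c_n}{\log |F_n|} \geq \frac32 r_n.
\]
This contradicts the definition of $r_n$.
\end{proof}

\section{Construction of a locally compact group}

From now on, locally compact groups are second countable and carry the class of Haar measure. We need the following form of a standard fact on group actions, as well as its left-handed version.

\begin{lemma} \label{torsor}
Let $G$ be a locally compact group, and let $X$ be a standard Borel probability space. Let $X \times G \to X$ be a non-singular Borel map with $(xg)h = x(gh)$ almost everywhere. Suppose that every set $X_0$ with $X_0 G \subset X_0$ is null or conull. Then every Borel map $\gamma \colon X \to G$ with $\gamma(xg) = \gamma(x) g$ almost everywhere is an isomorphism of measure classes.
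\end{lemma}

\begin{proof}
Since $XG$ is invariant, the law of $xg$ is equivalent to the measure on $X$. Hence $\gamma$ carries the measure class of $X$ to the class of the law of $\gamma(x) g$, which is the Haar class.

Put $k(x,h) := x(\gamma(x)^{-1} h)$. Left invariance of Haar measure justifies the almost everywhere computation
\[
  k(xg,h) = (xg)(g^{-1} \gamma(x)^{-1} h) = k(x,h).
\]
So $k(x,h) = k(h)$ does not depend on $x$. It follows that $xg = k(\gamma(x) g) = k(\gamma(xg))$, and thus $x = k(\gamma(x))$ almost everywhere.
\end{proof}

\begin{theorem} \label{group}
Every ergodic, conservative measured semigroup is isomorphic to a locally compact group.
\end{theorem}

\begin{proof}
Put $\A := L^1(\Omega)$, and suppose first that $\Omega$ is right cancellative. By Theorem \ref{acthm}, for almost every $z$, the map $\rho(z) \colon a \mapsto a \ast \delta_z$ sends $\A$ into $\A$. It is positive, commutes with left convolution, and is isometric by cancellation. Its range is $L^1(I)$ for a non-null left ideal $I$, so it is onto.

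Let $G_0$ be the group of all positive, surjective linear isometries of $\A$ that commute with left convolution, written as acting on the right. It is a Polish group in the strong operator topology. The map $\rho \colon \Omega \to G_0$ is Borel, and $\rho(zz') = \rho(z) \rho(z')$. Hence
\[
  G := \{ g \in G_0 : \rho_\ast(a \cdot g) = \rho_\ast(a) \ast \delta_g \text{ for all } a \in \A \}
\]
is a closed subgroup that contains $\rho(z)$ for almost every $z$.

Let $\nu := \rho_\ast \mu$. For $g \in G$, the measure $\nu \ast \delta_g = \rho_\ast(\mu \cdot g)$ is equivalent to $\nu$, and it depends norm continuously on $g$. Choose a compact set $C \subset G$ with $\nu(C) > \frac23$. If $\| \nu \ast \delta_g - \nu \| < \frac13$, then $Cg^{-1}$ meets $C$. So the compact set $C^{-1} C$ is a neighbourhood of the identity. Thus $G$ is locally compact, and the quasi-invariant measure $\nu$ is equivalent to Haar measure.

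The operator $\rho(z)$ determines the map $x \mapsto xz$ almost everywhere. Therefore $xz$ is a Borel function of $(x,\rho(z))$. This defines an action of $G$ on $\Omega$ as in Lemma \ref{torsor}, and $\rho$ is an isomorphism by that lemma.

Now let $\Omega$ be arbitrary. For $a \in \A$, we have $\| a \ast \delta_{yz} \| \leq \| a \ast \delta_y \|$, so $\| a \ast \delta_y \|$ is almost everywhere constant in $y$. Since $\A$ is separable, the kernel of $a \mapsto a \ast \delta_y$ is the same for almost all $y$. Its annihilator in $L^\infty(\Omega)$ consists of the bounded Borel functions of $xy$. Hence the $\sigma$-algebra generated by $x \mapsto xy$ is, modulo null sets, the same for almost all $y$. Let $q \colon \Omega \to \Omega'$ be a Borel map into a standard Borel space that generates it, and give $\Omega'$ the measure $q_\ast \mu$. Then:
\begin{center}
$xy$ is a function of $(q(x),y)$, and $q(x)$ is a function of $(xy,y)$.
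\end{center}

It follows that $q(xz)$ is a function of $(x(zy),y)$, and hence of $(q(x),q(z),y)$. Fixing a suitable $y$, we see that the multiplication descends to $\Omega'$. Pulling back sets and functions shows that $\Omega'$ is ergodic and conservative. Moreover, $q(x)$ is a function of $((xz)y,zy)$, and hence of $(q(xz),q(z),y)$. So $\Omega'$ is right cancellative, and by the first part it is a locally compact group. This group acts on $\Omega$ from the left through $q(x) \cdot y := xy$. By Lemma \ref{torsor}, $q$ is an isomorphism.
\end{proof}

\section{Amenability of convolution measure algebras}

Suppose that $L^1(\Omega)$ is amenable, and let $\Sigma$ be as in Proposition \ref{grading}. Choose ideals $\emptyset = \Sigma_0 \subset \cdots \subset \Sigma_r = \Sigma$ whose successive differences are the $\mathcal J$-classes of $\Sigma$. For $J = \Sigma_k \setminus \Sigma_{k-1}$, put
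\[
  \A_J := L^1(\Omega_{\Sigma_k}) / L^1(\Omega_{\Sigma_{k-1}}).
\]
As a Banach space, $\A_J$ is $L^1(\Omega_J)$. Complemented closed ideals and quotients of amenable Banach algebras are amenable, so $\A_J$ is amenable. In particular, it has a bounded approximate identity. Thus $J$ contains a product of two of its elements, and so $J$ is regular: each of its $\mathcal L$-classes and $\mathcal R$-classes contains an idempotent.

Fix an idempotent $e \in J$ with $\mathcal H$-class $\Gamma$. By Corollary \ref{conservative} and Theorem \ref{group}, we may identify $\Omega_\Gamma$ with a locally compact group $G$. Let $T_1, \ldots, T_n$ be the $\mathcal H$-classes in the $\mathcal L$-class of $e$, and let $U_1, \ldots, U_m$ be those in its $\mathcal R$-class. The $nm$ sets $T_i U_j$ are the $\mathcal H$-classes of $J$. Each $U_j T_i$ either equals $\Gamma$ or is disjoint from $J$. By regularity, the first case occurs for at least one $j$ if $i$ is given, and for at least one $i$ if $j$ is given.

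\begin{lemma} \label{blocks}
Suppose that $U_j T_i = \Gamma$. Then, for almost every $y \in \Omega_{U_j}$, the map $x \mapsto yx$ is an isomorphism of measure classes from $\Omega_{T_i}$ onto $G$ that commutes with the right action of $G$. The statement with left and right interchanged also holds.
\end{lemma}

\begin{proof}
By Lemma \ref{green}, $XG = \Omega_{T_i}$ for every non-null $X \subset \Omega_{T_i}$. For almost every $y$, we have $y(xg) = (yx)g$ almost everywhere. So Lemma \ref{torsor} applies.
\end{proof}

\begin{proposition} \label{layer}
We have $m = n$, the group $G$ is amenable, and $\A_J$ is isomorphic to $M_n(L^1(G))$ as a Banach algebra.
\end{proposition}

\begin{proof}
Put $\B := L^1(G)$. All products below are taken in $\A_J$ or in $M(G)$. Lemma \ref{blocks} provides isometric isomorphisms $\alpha_i \colon \B \to L^1(\Omega_{T_i})$ of right $\B$-modules and $\beta_j \colon \B \to L^1(\Omega_{U_j})$ of left $\B$-modules. Let $(u_\gamma)_\gamma$ be a bounded approximate identity for $\B$, and let $P_{ji}$ be a $w^\ast$-cluster point of $\beta_j(u_\gamma) \alpha_i(u_\gamma)$ in $M(G)$. Then
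\[
  \beta_j(a) \alpha_i(b) = a P_{ji} b \qquad (a,b \in \B).
\]

Suppose that $U_j T_i = \Gamma$, and that $a P_{ji} b = 0$ for all $a$. Then $\delta_y \ast \alpha_i(b) = 0$ for almost every $y \in \Omega_{U_j}$, so $b = 0$ by Lemma \ref{blocks}. Symmetrically, $a P_{ji} b = 0$ for all $b$ implies $a = 0$. We refer to these two facts as non-degeneracy.

Define $\Psi_{ij}(c) := \lim_\gamma \alpha_i(c) \beta_j(u_\gamma)$ for $c \in \B$. The limit exists because $c$ is a product, by Cohen's factorization theorem, and
\[
  \Psi_{ij}(ab) = \alpha_i(a) \beta_j(b) \qquad (a,b \in \B).
\]
By Lemma \ref{green}, $\Omega_{T_i} \Omega_{U_j} = \Omega_{T_i U_j}$. Hence the bounded operator $\Psi_{ij}$ maps $\B$ onto $L^1(\Omega_{T_i U_j})$.

It is also injective. Indeed, let $\Psi_{ij}(c) = 0$, and choose $j'$ and $i'$ with $U_{j'} T_i = U_j T_{i'} = \Gamma$. Multiplying by $\beta_{j'}(a)$ on the left and by $\alpha_{i'}(b)$ on the right gives $a P_{j'i} \, c \, P_{ji'} b = 0$ for all $a$ and $b$. By non-degeneracy, $c = 0$.

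The maps $\Psi_{ij}$ therefore combine to a Banach space isomorphism $\Psi$ from the $n \times m$ matrices over $\B$ onto $\A_J$. With $P := [P_{ji}]$, it satisfies $\Psi(x) \Psi(y) = \Psi(xPy)$. Pull back a bounded approximate identity of $\A_J$, and let $Q$ be a $w^\ast$-cluster point of the resulting net among the $n \times m$ matrices over $M(G)$. Then $QPx = x = xPQ$ for all $x$, so that $QP$ and $PQ$ are identity matrices. Applying the character $a \mapsto a(G)$ entrywise shows that $m = n$. Now $\Psi(x) \mapsto xP$ is an algebra isomorphism from $\A_J$ onto $M_n(\B)$.

Finally, a derivation from $\B$ into a dual module, applied entrywise, gives a derivation on $M_n(\B)$. The latter is inner, and a diagonal entry of an implementing matrix implements the former. So $\B$ is amenable, and $G$ is amenable by \cite[Theorem 2.5]{Joh1}.
\end{proof}

\begin{theorem} \label{main}
For a measured semigroup $\Omega$, the following are equivalent:
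\begin{items}
\item $L^1(\Omega)$ is amenable.
\item There are ideals $\emptyset = I_0 \subset I_1 \subset \cdots \subset I_r = \Omega$, positive integers $n_1, \ldots, n_r$, and amenable, locally compact groups $G_1, \ldots, G_r$ such that, as Banach algebras,
\[
  L^1(I_k) / L^1(I_{k-1}) \cong M_{n_k}(L^1(G_k)) \qquad (k = 1, \ldots, r).
\]
\end{items}
In this case, one can arrange that $n_1 + \cdots + n_r \leq \AM(L^1(\Omega))$.
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): Take $I_k := \Omega_{\Sigma_k}$, and apply Proposition \ref{layer}. The semigroup $\Sigma$ has $n_1 + \cdots + n_r$ $\mathcal L$-classes, and hence a chain of left ideals of that length. The estimate follows from Lemma \ref{chain}.

(ii) $\Longrightarrow$ (i): Each $L^1(G_k)$ is amenable by Johnson's theorem. Amenability is preserved by projective tensor products and by extensions (\cite[Section 2.3]{LoA}).
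\end{proof}

For small amenability constants, no extensions or matrices occur:

\begin{corollary} \label{gap}
For a measured semigroup $\Omega$, the following are equivalent:
\begin{items}
\item $\AM(L^1(\Omega)) < 2$.
\item $\AM(L^1(\Omega)) = 1$.
\item $\Omega$ is isomorphic to an amenable, locally compact group.
\end{items}
\end{corollary}

\begin{proof}
(i) $\Longrightarrow$ (iii): By Lemma \ref{chain}, $\Omega$ is ergodic. Hence $\Sigma$ has no proper one-sided ideals and is a group, so that $\Omega = \Omega_\Gamma$. Now apply Corollary \ref{conservative}, Theorem \ref{group}, and Johnson's theorem.

(iii) $\Longrightarrow$ (ii) is known (\cite{Sto}), and (ii) $\Longrightarrow$ (i) is trivial.
\end{proof}

Whenever $L^1(\Omega)$ is amenable, we call the finitely many sets $\Omega_T$, with $T$ an $\mathcal H$-class of $\Sigma$, its \emph{blocks}. Every $\mathcal H$-class shares its $\mathcal L$-class with one idempotent and its $\mathcal R$-class with one idempotent. By Lemma \ref{blocks}, every block is therefore isomorphic to a group $\Omega_\Gamma$ acting on itself by right translation. It is also isomorphic to a group $\Omega_{\Gamma'}$ acting on itself by left translation. This yields a concrete description inside groups, even when they are not locally compact.

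\begin{corollary}
Let $G$ be a Polish group, and let $\A$ be an amenable, separable $L$-subalgebra of $M(G)$. Then there are amenable, locally compact groups $H_1, \ldots, H_l$, continuously embedded in $G$, and elements $g_1, \ldots, g_l \in G$ such that
\[
  \A = L^1(H_1) \ast \delta_{g_1} \oplus \cdots \oplus L^1(H_l) \ast \delta_{g_l}.
\]
\end{corollary}

\begin{proof}
Let $X$ be a block, and let $H \cong \Omega_{\Gamma'}$ be the amenable group acting on it from the left. The identification is a Borel map $H \to G$ that is injective on a conull set and multiplicative almost everywhere. By \cite[Appendix B]{Zim}, it agrees almost everywhere with a continuous homomorphism, which must be injective. For almost every $g \in X$, the map $h \mapsto hg$ carries the Haar class of $H$ to the measure class of $X$. Thus $L^1(X) = L^1(H) \ast \delta_g$.
\end{proof}

Our last application concerns algebras that are usually not separable.

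\begin{corollary}
For a Borel semigroup $S$, the following are equivalent:
\begin{items}
\item $M(S)$ is amenable.
\item $S$ is countable, and $\ell^1(S)$ is amenable.
\end{items}
\end{corollary}

\begin{proof}
If $S$ is countable, then $M(S) = \ell^1(S)$. So assume that $M(S)$ is amenable and that $S$ is uncountable.

Every probability measure $\mu_0$ on $S$ lies in an amenable, separable $L$-subalgebra. To see this, fix $C > \AM(M(S))$. Given $\mu_n$, choose a sequence in $M(S) \Tensor M(S)$, bounded by $C$, that satisfies the conditions for an approximate diagonal for all elements of the separable space $L^1(\mu_n)$. Then choose a probability measure $\mu_{n+1}$ such that $\mu_n$, $\mu_n \ast \mu_n$, and the countably many measures occurring in these tensors belong to $L^1(\mu_{n+1})$. The algebra $L^1(\sum_n 2^{-n} \mu_n)$ is as required.

Apply this to a continuous measure. That measure charges some block $X$. As the Haar class is either discrete or non-atomic, $X$ is non-atomic. The right action on $X$ provides a Borel map $\eta \colon X \times X \to S$ with $x \, \eta(x,x') = x'$ almost everywhere. Let
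\[
  R := \{ (x_1,x_2,x_3,x_4) \in X^4 : x_2 = s x_1 \text{ and } x_4 = s x_3 \text{ for some } s \in S \}.
\]
If such a quadruple satisfies $x_3 = x_1 \eta(x_1,x_3)$, then $x_4 = x_2 \eta(x_1,x_3)$. Hence $R$ is null. By Mycielski's theorem (\cite{Myc}), a null relation on a non-atomic standard probability space is avoided by all tuples of distinct points of some uncountable Borel set. Let $D \subset X$ be such a set for $R$.

Now take a continuous probability measure on $D$, and an amenable, separable $L$-subalgebra containing it. This algebra has a non-atomic block $X'$ in which $D$ is non-null. Let $H$ be the group acting on $X'$ from the left. Then $(h,x) \mapsto (x,hx)$ is an isomorphism of measure classes from $H \times X'$ onto $X' \times X'$. By Fubini's theorem, there is thus $s \in S$ that acts non-singularly on $X'$ and for which
\[
  \{ x \in D \cap X' : sx \in D, \ sx \neq x \}
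\]
is non-null. We can choose $x$ and $x'$ in this set such that $x$, $sx$, $x'$, and $sx'$ are distinct. These four points of $D$ form an element of $R$, which is a contradiction.
\end{proof}

\begin{remark}
The corollary applies to all Polish semigroups, and to all second countable, locally compact, semitopological semigroups. The semigroups in (ii) are described in \cite[Chapter 10]{DLS}.
\end{remark}

We have not proved a version of Theorem \ref{main} for non-separable algebras. Nor do we know whether conservativity can be omitted from Theorem \ref{group}. Finally, Corollary \ref{gap} suggests a non-commutative question: if the predual of a Hopf--von Neumann algebra has a contractive operator approximate diagonal, must it be the convolution algebra of a locally compact quantum group?

\end{document}
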